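# Joint Sparse Frequency Recovery with Optimal Sample Complexity at Separation 2.3/N

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atomic norm minimization (ANM) recovers $K$ frequencies shared by $L$ measurement vectors from $M$ randomly chosen samples out of $N$. Yang and Xie proved that it is exact for random phases, separation about $4/N$, and $M$ of order $K\log K\log(\sqrt LN)$. We prove that it is exact with probability at least $1-\delta$ for arbitrary phases and separation $2.3/N$, provided that $M\ge C\,[K\log(2K/\delta)+\|\Phi\|^2\log N]$. Here $\|\Phi\|^2\le K$ is the squared spectral norm of the phase matrix. A matching lower bound shows that this sample size has optimal order. The separation condition improves on the previous best, $2.52/(N-1)$, even for one fully observed measurement vector. We also show that the constant $2.3$ cannot be lowered to $2+o(1)$, which disproves the conjectured phase transition at $2/N$.

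## I. Introduction

Consider $L$ signals composed of the same $K$ complex sinusoids. Their samples at the times $J=\{0,\dots,N-1\}$ form the matrix
$$Y^o=\sum_{k=1}^K c_k\,a(f_k)\phi_k\in\mathbb C^{N\times L},\qquad a(f)=(e^{i2\pi jf})_{j\in J}.\tag{1}$$
The frequencies $f_k\in\mathbb T=\mathbb R/\mathbb Z$ are distinct, $c_k>0$, and the phases $\phi_k\in\mathbb C^{1\times L}$ are unit vectors. Only the rows indexed by a set $\Omega\subset J$ of size $M$ are available. We speak of full data if $M=N$ and of compressive data otherwise. The task is to find $Y^o$ and $\mathcal T=\{f_1,\dots,f_K\}$.

In array processing, $\Omega$ lists the sensor positions, the columns are snapshots, and the frequencies encode directions of arrival. The sample size then counts sensors, and the admissible spacing of the frequencies gives the angular resolution. Sources with parallel phases are called coherent.

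For $L=1$, exact recovery by convex optimization at separation about $4/N$ was established by Candès and Fernandez-Granda [2] for full data and by Tang *et al.* [3] for compressive data. Yang and Xie [1] extended both results to every $L$; see also Li and Chi [4]. The main result [1, Theorem 5] assumes independent zero-mean phases, separation $1/\lfloor (N-1)/4\rfloor$, and
$$M\ge C\max\Big\{\log^2\frac{\sqrt LN}{\delta},\ K\log\frac K\delta\,\log\frac{\sqrt LN}{\delta}\Big\}.\tag{2}$$
Later work lowered the separation to $2.52/(N-1)$ [5], showed a gain from large $L$ for uniformly distributed phases [7], and removed the randomness of the phases for $L=1$ [8].

In this paper we improve the separation, the assumption on the phases and the sample size in one theorem, and we prove two converse results. The proofs use a bandlimited partition of unity adapted to $\mathcal T$, and a dual polynomial built one sample at a time.

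Our notation is as follows. $\|\cdot\|$ is the Euclidean norm of a vector or the spectral norm of a matrix, and $\|\cdot\|_F$ is the Frobenius norm. $Y_j$ is the $j$th row of $Y$, and $Y_\Omega$ consists of the rows indexed by $\Omega$. Inequalities between Hermitian matrices refer to the semidefinite order. We put $\operatorname{sinc}x=\sin(\pi x)/(\pi x)$. The spectrum of a bounded function is the support of its distributional Fourier transform, so that $\operatorname{sinc}^2$ has spectrum $[-1,1]$.

Section II states the results, Section III relates them to earlier work, Section IV proves them, and Section V concludes.

## II. Main Results

### A. Preliminary: Atomic Norm Minimization

An atomic decomposition of $Y$ is a representation of the form (1), with any number of terms. The atomic norm $\|Y\|_{\mathcal A}$ is the least value of $\sum_kc_k$ over these decompositions. ANM is the program
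$$\min_Y\|Y\|_{\mathcal A}\quad\text{subject to}\quad Y_\Omega=Y^o_\Omega,\tag{3}$$
which has a semidefinite formulation [1, Theorem 3]. We call ANM *exact* if $Y^o$ is the only optimizer of (3) and (1) is the only decomposition attaining $\|Y^o\|_{\mathcal A}$. This is the conclusion of [1, Theorems 4 and 5].

Let $\Delta_{\mathcal T}$ be the least distance between distinct points of $\mathcal T+\mathbb Z$. Let $\Phi\in\mathbb C^{K\times L}$ have rows $\phi_k$, and put
$$\rho=\|\Phi\|^2,\qquad\text{so that}\qquad \max\{1,K/L\}\le\rho\le K .$$

### B. Frequency Recovery from Full and Compressive Data

We begin with full data.

**Theorem 1.** *If $\Omega=J$ and $\Delta_{\mathcal T}\ge 2.3/N$, then ANM is exact.*

Our main theorem treats compressive data under the same condition.

**Theorem 2.** *There is a numerical constant $C$ with the following property. Fix $\delta\in(0,1)$ and any signal (1) with $\Delta_{\mathcal T}\ge2.3/N$. Let $\Omega$ be a uniformly random subset of $J$ of size*
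$$M\ge C\Big(K\log\frac{2K}{\delta}+\rho\log N\Big).\tag{4}$$
*Then ANM is exact with probability at least $1-\delta$.*

### C. Converse Results

Both terms of (4) are needed.

**Theorem 3.** *There is a numerical constant $c>0$ with the following property. Let $16\le\rho\le K$, $L\ge K/\rho$ and $N\ge3K$ be integers, and let $0<\delta\le1/2$. There is a signal (1) with $\Delta_{\mathcal T}\ge2.3/N$ and $\|\Phi\|^2=\rho$ for which, under uniformly random sampling, exactness with probability at least $1-\delta$ requires*
$$M\ge c\min\Big\{N,\ K\log\frac{2K}\delta+\rho\log N\Big\}.$$

The best separation constant is strictly larger than $2$.

**Theorem 4.** *There are $\epsilon_0>0$ and $N_0$ such that, for all $N\ge N_0$ and $L\ge1$, ANM with full data fails to be exact for some signal with $\Delta_{\mathcal T}\ge(2+\epsilon_0)/N$.*

### D. Discussions

Since $\rho\le K\le N/2$, Theorem 2 shows that $2CK\log(N/\delta)$ samples suffice for every phase matrix. Compared with (2), this removes one logarithmic factor and the growth in $L$.

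Beyond this worst case, $\rho$ measures the benefit of multiple measurement vectors. It equals $K$ for fully coherent sources and $1$ for orthogonal ones. In the latter case $O(K\log(2K/\delta)+\log N)$ samples suffice.

For independent phases that are uniform on the sphere, the norm bound for matrices with independent isotropic sub-Gaussian rows [9, Theorem 5.39] gives $\rho=O(1+(K+\log(2/\delta))/L)$ with probability at least $1-\delta/2$. The sufficient sample size is then of order
$$K\log\frac{2K}\delta+\Big(1+\frac{K+\log(2/\delta)}{L}\Big)\log N.\tag{5}$$

The constant $C$ given by our proof is large, and the proof of Theorem 4 gives no value for $\epsilon_0$. The two converses concern ANM rather than all possible estimators.

## III. Connections to Prior Art

### A. Frequency Separation

To our knowledge, the best earlier condition is that of Fernandez-Granda [5, Theorem 2.2]. For $L=1$ and $N=2f_c+1$ with $f_c\ge10^3$, it reads $\Delta_{\mathcal T}\ge1.26/f_c$. The same paper remarks that this condition carries over to compressive data. Theorem 1 needs less than $1.15/f_c$ and has no lower limit on $f_c$.

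Simulations led to the conjecture, stated in [6], that the asymptotic threshold is $1/f_c$. Ferreira Da Costa and Dai [6] proved that failure is possible at separation $1/f_c-O(f_c^{-2})$. Theorem 4 shows that the sufficiency half of the conjecture is false.

The certificates in [1], [2], [5] interpolate with translates of one kernel and its derivative. Ours is a convex combination of the phases and zero. Its weights form a special case of the stable diagonalizing families that appear as a necessary condition in [6]. To construct them we use auxiliary functions of Beurling–Selberg type [10]. We also alternate modulations with an isometry obtained from equal Gram matrices, a device familiar from quantum query algorithms [11].

### B. Sample Complexity

For uniform phases and separation about $4/N$, Yang, Tang, Eldar and Xie [7] obtained the order
$$\max\Big\{\log^2\frac N\delta,\ K\log\frac K\delta\,\Big(1+\frac1L\log\frac N\delta\Big)\Big\}.$$
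In (5), $\log K$ no longer multiplies $\log N$, and the term $\log^2N$ is absent.

For $L=1$ and arbitrary phases, Poon, Keriven and Peyré [8] proved stable recovery from $O(K\log K\log(K/\delta)+K\log(N/\delta))$ samples, drawn from a nonuniform density. Their theory also covers noise and other measurement models. For the present problem, Theorem 2 removes the factor $\log K$ from their first term.

The proof in [8] uses the golfing scheme of Gross [12], which spends a fresh batch of samples on each correction. Recent papers reduce the cost of such constructions in phase retrieval [19] and matrix completion [20]. We make one correction per sample, as in the randomized Kaczmarz method [13], and cap its singular values. The analysis uses the matrix hyperbolic cosine potential [14], the trace method of [15], a supermartingale from [16], and Gaussian averaging as in [17]. The proof of Theorem 3 combines the Dirac comb example of [18] with Riesz products.

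## IV. Proofs

Auxiliary symbols are local to the proof in which they appear. Besides the Paley–Wiener theorem, we use three classical facts.

- *Bernstein's inequality.* A bounded function $h$, scalar or vector valued, with spectrum in $[-\nu,\nu]$ satisfies $\sup\|h'\|\le2\pi\nu\sup\|h\|$.
- *The large sieve* [21]. Over any $N$ consecutive integers $j$, we have $\sum_j|\sum_ku_ke^{i2\pi jf_k}|^2\le(N+\Delta_{\mathcal T}^{-1})\|u\|^2$.
- *The Golden–Thompson inequality.* For Hermitian $X$ and $D$, we have $\operatorname{tr}e^{X+D}\le\operatorname{tr}(e^Xe^D)$.

A *certificate* is a polynomial $Q(f)=\sum_{j\in\Omega}e^{-i2\pi jf}V_j$, with $V_j\in\mathbb C^{1\times L}$, such that $\|Q(f)\|\le1$ for all $f$ and $Q(f_k)=\phi_k$ for all $k$. The following duality is standard [1].

**Lemma 1.** *If ANM is exact, a certificate exists. Conversely, ANM is exact if the vectors $a_\Omega(f_k)$ are linearly independent and some certificate satisfies $\|Q(f)\|<1$ off $\mathcal T$.*

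*Proof.* Put $\langle V,Y\rangle=\operatorname{Re}\sum_{j\in\Omega}V_jY_j^H$, so that $\langle V,a(f)\phi\rangle=\operatorname{Re}Q(f)\phi^H$. The optimal value of (3) is a norm of $Y_\Omega^o$. If it equals $\sum c_k$, a norming functional $V$ satisfies $\|Q\|\le1$ and $\sum c_k\operatorname{Re}Q(f_k)\phi_k^H=\sum c_k$. Thus $Q$ is a certificate.

Conversely, every feasible $Y=\sum c_l'a(f_l')\phi_l'$ satisfies
$$\sum c_k=\langle V,Y\rangle\le\sum c_l'\|Q(f_l')\|\le\sum c'_l.$$
Equality forces all $f'_l\in\mathcal T$, and linear independence then identifies the decomposition with (1). ∎

### A. Proof of Theorem 1

The constant $2.3$ comes from the next lemma, through $2(1+\frac2{14})<2.3$.

**Lemma 2.** *There are probability measures $w$ on $[-\frac12,\frac12]$ and $\mu$ on $\mathbb R$, and a Borel map $\chi:\mathbb R\to\mathbb R$ with $|\chi(y)-y|\le\frac1{14}$, such that for all real $|t|\ge1$,*
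$$\int e^{i2\pi ty}\,d\mu(y)=0,\qquad\int e^{i2\pi t\chi(y)}\,d\mu(y)=\int e^{i2\pi t\xi}\,dw(\xi).\tag{6}$$

*Proof.* **Step 1: auxiliary functions.** Let $\psi(z)=\sum_{n\ge0}(z+n)^{-2}$. For $z>0$,
$$\frac{z}{z^2+1/12}\le\psi\big(z+\tfrac12\big)\le\frac1z.\tag{7}$$
Indeed, from $u-\frac12$ to $u+\frac12$ the left side decreases by $\frac{u^2-1/3}{u^4-u^2/3+1/9}\le u^{-2}$, and the right side by $\frac1{u^2-1/4}\ge u^{-2}$. Summing over $u=z+\frac12,z+\frac32,\dots$ gives (7).

Put $v=\frac1{14}$, $s=\pi^{-2}\cos^2\pi\xi$ and $q=\xi^2-\frac14$. Define
$$A(\xi)=\frac sq=-\frac2\pi\int_0^1\sin(\pi t)\cos(2\pi\xi t)\,dt,\tag{8}$$
$$B(\xi)=s\Big[\frac{\psi(\frac12-\xi)-\psi(\frac12+\xi)}2+\frac\xi q-\frac{0.08\,\xi}{q^2}\Big].$$
Both functions are entire, $A$ is even and $B$ is odd. By (8), the Fourier transform of $A$ vanishes at $0$ and for $|t|\ge1$. The function $B$ is a boundedly convergent sum of multiples of translates of $\operatorname{sinc}^2x$ and $x\operatorname{sinc}^2x$. Its spectrum therefore lies in $[-1,1]$.

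Let $A_\pm=\frac15A\pm(\frac12-B)$. Since $\psi(\frac12-\xi)+\psi(\frac12+\xi)=1/s$,
$$A_\pm=s\Big[\frac1{5q}\pm\Big(\psi\big(\xi+\tfrac12\big)-\frac\xi q+\frac{0.08\,\xi}{q^2}\Big)\Big].\tag{9}$$
Finally let
$$R(\xi)=A_+(\xi-v)+A_-(\xi+v)=\tfrac15\big[A(\xi-v)+A(\xi+v)\big]+\int_{\xi-v}^{\xi+v}B'.\tag{10}$$
By (7), $A_\pm=O(\xi^{-2})$ as $\xi\to+\infty$. Thus the even function $R$ is integrable, and its Fourier transform vanishes for $|t|\ge1$. In the next two steps, $x=\xi-\frac12$.

**Step 2: $A_+\ge0$ for $\xi\ge\frac12-2v$.** Partial fractions in (9), followed by (7) with $z=x+\frac32$, give
$$\frac{A_+}s=\psi(x+2)+\frac{0.96}{(x+1)^2}-\frac{0.7}{x+1}-\frac{0.3}x+\frac{0.04}{x^2}\ \ge\ \frac{30x^4+82x^3+27x^2-59x+14}{150\,x^2(x+1)^2(x^2+3x+\frac73)}.$$
For $-\frac17\le x\le0$ the numerator is positive, because $82x+27>0$. For $x\ge0$, use $x^4\ge\frac14x^2-\frac1{64}$ and $x^3\ge\frac23x^2-\frac19x$. The numerator is then at least $89x^2-69x+13.5$, whose discriminant is $-45$.

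**Step 3: $A_-\ge0$ for $\xi\ge\frac12+2v$, and $\int_\xi^{\xi+2v}A_-\ge0$ for $\xi\ge\frac12$.** If $x\ge\frac17$, then $4x+2\le18x$, and (7) gives
$$\frac{qA_-}s\ge0.2+\frac1{4x+2}-\frac{0.04}x-\frac{0.04}{x+1}>0.$$
If $0\le x\le\frac17$, we use $s=x^2\operatorname{sinc}^2x$ and $\psi(2)<0.65$ to get
$$A_-=s\Big[\frac{0.7}x-\frac{0.04}{x^2}-\psi(x+2)-\frac{0.66-0.3x}{(x+1)^2}\Big]\ge\ell(x)\operatorname{sinc}^2x,$$
where $\ell(x)=0.7x-0.04-1.31x^2$. On this interval $\ell$ is increasing, $\ell(x)\le x/4$, and $0\le1-\operatorname{sinc}^2x\le3.3x^2$. Hence
$$7\int_0^{1/7}\ell(x)\operatorname{sinc}^2x\,dx\ge0.01-\frac{1.31}{147}-\frac{3.3}{16\cdot343}>0.$$
The integrand changes sign once, from negative to positive. So its integral over $[x,\frac17]$ is nonnegative for each $x\in[0,\frac17]$, and both claims follow.

**Step 4: $R\ge0$.** For $|\xi|\ge\frac12+v$ this follows from Steps 2 and 3 and evenness. For the remaining range, we first bound $B'+2.8A$ on $|\xi|\le\frac12+2v$, where $y:=\xi^2\le0.42$.

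With $h$ running over $\frac32,\frac52,\dots$, put
$$G=\frac s{q^2}=\frac{16}{\pi^2}\prod_h\Big(1-\frac y{h^2}\Big)^2,\qquad\Lambda=\sum_h\frac1{h^2-y},\qquad S=\sum_h\frac{2h}{(h^2-y)^2}.$$
Both sums increase with $y$, and both telescope to $1$ at $y=\frac14$. Moreover $(h^2-\frac14)/(h^2-y)\le2/1.83$, and $S=14\zeta(3)-16$ at $y=0$. Consequently
$$\Lambda\le1.1,\qquad0.82\le S\le1.2,\qquad G\ge1.6(1-2y),$$
where the last bound uses $\sum h^{-2}<1$.

We have $A=Gq$ and $B=G\xi\beta$, with $\beta=0.67+y+q^2S\le0.745+y$. Also $dG/d\xi=-4\xi\Lambda G$ and $d\beta/dy\ge1+2qS$. Therefore
$$\begin{aligned}\frac{B'+2.8A}G&\ge-0.03+5.8y+S\Big(\frac1{16}-\frac32y+5y^2\Big)-4y\Lambda\beta\\&\ge0.02125+0.722y-0.3y^2\ \ge\ 0.02+0.5y.\end{aligned}$$
The concave function $1.6(1-2y)(0.02+0.5y)$ is at least $0.032$ at $y=0$ and at $y=0.42$. So $B'+2.8A\ge0.032$ throughout.

By (8), $|A''|\le8\pi\int_0^1t^2\sin\pi t\,dt=8-32/\pi^2<5$. The error bound for the trapezoidal rule gives
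$$A(\xi-v)+A(\xi+v)\ge\frac1v\int_{\xi-v}^{\xi+v}A-\frac{10}3v^2.$$
Since $1/(5v)=2.8$, (10) yields $R(\xi)\ge2v(0.032-v/3)>0$ for $|\xi|\le\frac12+v$.

**Step 5: the map $\chi$.** For $\xi\ge\frac12$, Steps 2 and 3 and the identity $A_++A_-=\frac25A$ give
$$\int_{\xi+v}^\infty R=\int_\xi^\infty A_++\int_{\xi+2v}^\infty A_-\ \le\ \frac25\int_\xi^\infty A\ \le\ \int_{\xi-2v}^\infty A_++\int_\xi^\infty A_-=\int_{\xi-v}^\infty R.$$
The functions $R$ on $\mathbb R$ and $A$ on $[\frac12,\infty)$ are nonnegative with isolated zeros. So the equation $\int_{\tau(\xi)}^\infty R=\frac25\int_\xi^\infty A$ defines a continuous, strictly increasing function $\tau$ on $[\frac12,\infty)$, and $|\tau(\xi)-\xi|\le v$.

Let $\chi$ be the odd map that equals $\tau^{-1}(y)$ for $y>\tau(\frac12)$ and $\min\{y,\frac12\}$ for $0\le y\le\tau(\frac12)$. Then $|\chi(y)-y|\le v$. The image measure $\chi_*(R\,dy)$ agrees with $\frac25A\,d\xi$ outside $[-\frac12,\frac12]$, and $A\le0$ inside. Hence
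$$w=\chi_*(R\,dy)-\tfrac25A\,d\xi$$
is a nonnegative measure on $[-\frac12,\frac12]$. By Step 1, it has the same mass as $\mu=R\,dy$, and (6) holds. Dividing both measures by this mass completes the proof. ∎

We now construct the partition of unity. Let $n=\lfloor(N-1)/2\rfloor$ and
$$d(f)=\min\{1,\ N\operatorname{dist}(f,\mathcal T)\}.$$

**Lemma 3.** *Suppose that $\Delta_{\mathcal T}\ge2.3/N$. There are real trigonometric polynomials $P_k,\widetilde P_k$, $1\le k\le K$, of degree at most $n$, such that*
$$P_k(f_l)=\delta_{kl},\qquad P_k'(f_l)=\widetilde P_k(f_l)=0,\qquad\widetilde P_k'(f_l)=N\delta_{kl},$$
$$P_k\ge0,\qquad|\widetilde P_k|\le160P_k,\qquad\int_{\mathbb T}P_k\le\frac{1000}N,\qquad\sum_kP_k(f)\le1-c_0d(f)^2,$$
*where $c_0\in(0,1)$ is a numerical constant.*

*Proof.* Let $\omega=N/2.3$ and $\mathcal X=\omega(\mathcal T+\mathbb Z)$. Distinct points of $\mathcal X$ are at distance at least $1$. Write $e_t(\xi)=e^{i2\pi t\xi}$.

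By (6), the families $(e_\gamma)_{\gamma\in\mathcal X}$ in $L^2(w)$ and $(e_\gamma\circ\chi)_{\gamma\in\mathcal X}$ in $L^2(\mu)$ have the same Gram matrix. Hence $e_\gamma\mapsto e_\gamma\circ\chi$ extends to an isometry on the closed span. Extend it by zero on the orthogonal complement to a contraction $U:L^2(w)\to L^2(\mu)$, and put
$$g_\gamma(t)=\int e^{i2\pi t(y-\chi(y))}\,(Ue_t)(y)\,e^{-i2\pi\gamma y}\,d\mu(y).$$
Again by (6), the family $(e_\gamma)$ is orthonormal in $L^2(\mu)$. Direct substitution and Bessel's inequality give
$$g_\gamma(\gamma')=\delta_{\gamma\gamma'}\quad(\gamma'\in\mathcal X),\qquad\sum_\gamma|g_\gamma(t)|^2\le1\quad(t\in\mathbb R).\tag{11}$$
Each $g_\gamma$ is entire, with $|g_\gamma(t)|\le e^{2\pi(1/2+1/14)|\operatorname{Im}t|}$. Thus $|g_\gamma|^2$ has spectrum in $[-\frac87,\frac87]$.

Since $\mathcal X+\omega=\mathcal X$, multiplication by $e_\omega$ preserves the closed span and its complement. So $U(e_\omega h)=(e_\omega\circ\chi)Uh$ for all $h\in L^2(w)$, and
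$$g_{\gamma+\omega}(t+\omega)=g_\gamma(t).\tag{12}$$

With $\eta=10^{-3}$, define on $\mathbb R$
$$h_k(f)=|g_{\omega f_k}(\omega f)|^2\operatorname{sinc}^2\big(\eta N(f-f_k)\big),\qquad\widetilde h_k(f)=h_k(f)\frac{\sin(2\pi\eta N(f-f_k))}{2\pi\eta}.$$
Let $P_k(f)=\sum_{r\in\mathbb Z}h_k(f+r)$, and define $\widetilde P_k$ likewise. These series and their derivatives converge locally uniformly. The spectra of $h_k$ and $\widetilde h_k$ lie within distance $(\frac8{16.1}+2\eta)N<\frac N2$ of the origin. So the periodizations have degree at most $n$.

The function $h_k$ takes values in $[0,1]$. It equals $1$ at $f_k$ and $0$ on the rest of $\mathcal T+\mathbb Z$, so its derivative vanishes on that whole set. This gives the interpolation conditions.

The first three inequalities follow from the definitions, since $1/(2\pi\eta)<160$ and $\int h_k\le1/(\eta N)$. Finally, (11) and (12) give
$$\sum_kP_k(f)\le\sup_{f'\in\mathcal T+\mathbb Z}\operatorname{sinc}^2\big(\eta N(f-f')\big)\le1-c_0d(f)^2.\qquad∎$$

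For Theorems 1 and 2 we shift the index set to $J=\{-n,\dots,N-1-n\}$. This multiplies each $\phi_k$ by a unimodular scalar and leaves $\rho$ unchanged. Now $J$ contains all integers $|j|\le n$ and lies in $[-N/2,N/2]$.

By Lemma 3, $Q=\sum_kP_k\phi_k$ is a certificate with $\|Q(f)\|\le1-c_0d(f)^2$. The relations $P_k(f_l)=\delta_{kl}$ show that the $a(f_k)$ are linearly independent. Lemma 1 now proves Theorem 1. ∎

### B. Proof of Theorem 2

The sufficient condition in Lemma 1 persists when $\Omega$ is enlarged. We may therefore work with independent uniform indices $j_1,\dots,j_M\in J$, since the set of their values can be completed at random to a uniform subset of size $M$. Write $\mathbb E_{m-1}$ for expectation given $j_1,\dots,j_{m-1}$.

**Step 1: a biorthogonal system.** For $j\in J$, define rows $y_j$, columns $x_j\in\mathbb C^{2K}$ and functions $r_j$ by
$$H(f):=(P_1,\dots,P_K,\widetilde P_1,\dots,\widetilde P_K)(f)=\frac1N\sum_{j\in J}e^{-i2\pi jf}y_j,$$
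$$x_j=\begin{bmatrix}(e^{-i2\pi jf_k})_k\\ (-\frac{i2\pi j}Ne^{-i2\pi jf_k})_k\end{bmatrix},\qquad r_j(f)=e^{-i2\pi jf}-H(f)x_j.$$
For uniform $j$, the interpolation conditions give
$$\mathbb E\,x_jy_j=I,\qquad\mathbb E\,r_j(f)y_j=0,\qquad r_j(f_k)=r_j'(f_k)=0.\tag{13}$$
There is also a numerical constant $b\ge1$ such that
$$\|x_j\|^2,\ \|y_j\|^2\le bK,\qquad|r_j(f)|^2\le b,\qquad\mathbb E\,x_jx_j^H\le bI,\qquad\mathbb E\,y_j^Hy_j\le bI.\tag{14}$$
Indeed, Lemma 3 gives $\sum_l|H_l(f)|\le161$ and $N\int|H_l|=O(1)$. So $r_j(f)$ and all entries of $x_j$ and $y_j$ are $O(1)$. The bound on $\mathbb E\,x_jx_j^H$ follows from the large sieve. The last bound follows from Parseval's identity and the Cauchy–Schwarz inequality:
$$\mathbb E|y_ju|^2=N\int|Hu|^2\le161\sum_l|u_l|^2\,N\int|H_l|.$$
Fix $\epsilon=c_0/(300b)$, $\alpha=1/(4b^2K)$ and $\lambda=\alpha M/4$.

**Step 2: one correction per sample.** Start from $Z_0=I_{2K}$. Obtain $T_m$ from $Z_{m-1}$ by replacing each singular value $\sigma$ with $\tanh(\lambda\sigma/2)$, and put
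$$Z_m=Z_{m-1}-\frac4M\,x_{j_m}y_{j_m}T_m.\tag{15}$$
The matrix $T_m$ depends only on earlier samples, and $\|T_m\|\le1$. We show that $Z_M$ is small.

Let $\mathcal D(Z)=\begin{bmatrix}0&Z\\Z^H&0\end{bmatrix}$, whose eigenvalues are the singular values of $Z$ and their negatives. Define
$$\Psi_m=\operatorname{tr}\big(e^{\lambda\mathcal D(Z_m)}-I\big)=\operatorname{tr}\big(\cosh(\lambda\mathcal D(Z_m))-I\big).$$
For fixed $m$, put $X=\lambda\mathcal D(Z_{m-1})$ and $D=\alpha\mathcal D(x_{j_m}y_{j_m}T_m)$. Then $\lambda\mathcal D(Z_m)=X-D$ and $\|D\|\le\alpha bK\le1$. By (13), $\mathbb E_{m-1}D=\alpha\tanh(X/2)$. Dropping indices, we have
$$D^2=\alpha^2\operatorname{diag}\big(\|yT\|^2xx^H,\ \|x\|^2T^Hy^HyT\big).$$
Hence (14) and the inequality $\tanh^2(t/2)\le\cosh t-1$ give
$$\|\mathbb E_{m-1}D^2\|\le\alpha^2b^2K,\qquad\operatorname{tr}\mathbb E_{m-1}D^2\le2\alpha^2b^2K\|T_m\|_F^2\le\alpha^2b^2K\Psi_{m-1}.$$
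Since $\sinh X$ is block off-diagonal, it follows that
$$\mathbb E_{m-1}\operatorname{tr}(e^XD^2)=\operatorname{tr}\big((\cosh X-I)\,\mathbb E_{m-1}D^2\big)+\operatorname{tr}\mathbb E_{m-1}D^2\le\frac\alpha2\Psi_{m-1}.$$
Also, $\operatorname{tr}(e^X\tanh(X/2))=\Psi_{m-1}$, because the eigenvalues of $X$ are symmetric about zero and $\sinh t\tanh(t/2)=\cosh t-1$. The Golden–Thompson inequality and $e^{-D}\le I-D+D^2$ now give
$$\mathbb E_{m-1}\Psi_m\le(1-\alpha/2)\Psi_{m-1}.$$

As $\Psi_0\le2Ke^\lambda$, we obtain $\mathbb E\Psi_M\le2Ke^{-\lambda}$. Moreover $\Psi_M\ge\lambda^2\|Z_M\|^2$. By Markov's inequality, the event
$$\mathcal E_1=\{\|Z_M\|\le\epsilon/\sqrt K\}$$
fails with probability at most $2K^2e^{-\lambda}/(\lambda\epsilon)^2$. Since $\lambda=M/(16b^2K)$, this is at most $\delta/3$ when $C$ in (4) is large enough.

**Step 3: the size of the corrections.** Put $W_m=T_m^Hy_{j_m}^Hy_{j_m}T_m$ and $W=\sum_mW_m$. Then $0\le W_m\le bKI$ and $\mathbb E_{m-1}W_m\le bI$. Since $e^t\le1+2t$ on $[0,1]$, repeated use of the Golden–Thompson inequality gives
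$$\mathbb E\operatorname{tr}e^{W/(bK)}\le2K(1+2/K)^M.$$
So the event $\mathcal E_2=\{\|W\|\le3bM\}$ fails with probability at most $2Ke^{-M/K}\le\delta/3$. Define
$$S(f)=\frac4M\sum_mr_{j_m}(f)\,y_{j_m}T_m,\qquad\widetilde\Phi=\begin{bmatrix}\Phi\\0\end{bmatrix}\in\mathbb C^{2K\times L}.$$
On $\mathcal E_2$, the Cauchy–Schwarz inequality gives $\|S(f)\|\le\frac4M\sqrt{bM}\sqrt{3bM}\le7b$ for all $f$.

**Step 4: concentration in terms of $\rho$.** Fix $f$ and $u\in\mathbb C^{2K}$. By (13), the variables $\xi_m=\frac8M\operatorname{Re}(r_{j_m}(f)y_{j_m}T_mu)$ are martingale differences. For all real $t$ we have $e^{t-t^2/2}\le1+t+t^2/2$, because the derivative of $\log(1+t+t^2/2)-t+t^2/2$ has the sign of $t$. Hence
$$\mathbb E\exp\Big(\sum_m\xi_m-\frac12\sum_m\big(\xi_m^2+\mathbb E_{m-1}\xi_m^2\big)\Big)\le1.$$
Since $\xi_m^2\le64bM^{-2}u^HW_mu$, it follows that
$$\mathbb E\big[1_{\mathcal E_2}e^{2\operatorname{Re}S(f)u}\big]\le e^{\nu\|u\|^2},\qquad\nu=128b^2/M.$$
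Take $u=(2\nu\rho)^{-1/2}\widetilde\Phi g$, and average over an independent standard complex Gaussian vector $g\in\mathbb C^L$. The singular values of $\Phi$ satisfy $\sigma_l^2\le\rho$ and $\sum\sigma_l^2=K$. Therefore
$$\mathbb E\Big[1_{\mathcal E_2}\exp\frac{\|S(f)\widetilde\Phi\|^2}{2\nu\rho}\Big]\le\prod_l\Big(1-\frac{\sigma_l^2}{2\rho}\Big)^{-1}\le e^{K/\rho}.$$
Let $\mathcal E_3$ be the event that $\|S(f)\widetilde\Phi\|\le\epsilon$ at every multiple $f$ of $1/(4N)$. Markov's inequality, a union bound and (4) give
$$\mathbb P(\mathcal E_2\setminus\mathcal E_3)\le4N\exp\Big(\frac K\rho-\frac{\epsilon^2M}{256b^2\rho}\Big)\le\frac\delta3$$
for large $C$, where we used $\rho\le K$.

**Step 5: the certificate.** With probability at least $1-\delta$, all three events occur. Then $I-Z_M=\frac4M\sum_mx_{j_m}y_{j_m}T_m$ is invertible. So the $x_{j_m}$ span $\mathbb C^{2K}$, and the $a_\Omega(f_k)$ are linearly independent. Define
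$$Q(f)=\frac4M\sum_me^{-i2\pi j_mf}\,y_{j_m}T_m(I-Z_M)^{-1}\widetilde\Phi.$$
This polynomial uses only observed indices. Substituting $e^{-i2\pi jf}=H(f)x_j+r_j(f)$ gives
$$Q=\sum_kP_k\phi_k+E,\qquad E=S\widetilde\Phi+SZ_M(I-Z_M)^{-1}\widetilde\Phi.$$
At the grid points, $\|E\|\le\epsilon+14b\epsilon\le15b\epsilon$. The degree of $E$ is at most $N/2$, and every point is within $1/(8N)$ of the grid. Bernstein's inequality therefore gives $\sup\|E\|\le30b\epsilon$ and $\sup\|E''\|\le30\pi^2N^2b\epsilon$.

By (13), both $E$ and $E'$ vanish on $\mathcal T$. Taylor's formula yields
$$\|E(f)\|\le150b\epsilon\,d(f)^2=\tfrac12c_0d(f)^2.$$
Thus $Q(f_k)=\phi_k$ and $\|Q(f)\|\le1-\frac12c_0d(f)^2$. Lemma 1 completes the proof. ∎

### C. Proof of Theorem 3

We return to $J=\{0,\dots,N-1\}$. Split the sources into $\lceil K/\rho\rceil\le L$ groups of size at most $\rho$, the first being $\{1,\dots,\rho\}$. For $k$ in the $l$th group, let $\phi_k$ be the $l$th coordinate vector times a unimodular number $z_k$. Then $\|\Phi\|^2=\rho$. We give two signals of this form, both with $c_k=1$.

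**The first signal.** Take $f_k=k/K$. Choose $z_1$ outside a finite set, so that $\sum_ke^{i2\pi rk/K}\phi_k\ne0$ for every integer $r$. For a certificate, this sum equals $K\sum V_j$, taken over $j\in\Omega$ with $j\equiv r\pmod K$. Exactness thus requires $\Omega$ to meet every residue class modulo $K$.

Suppose that $M\le N/4$, and let $X$ count the missed classes. A class has size $s\le2N/K$ and is missed with probability
$$\prod_{l=0}^{s-1}\Big(1-\frac M{N-l}\Big)\ge\Big(1-\frac{2M}N\Big)^{2N/K}\ge e^{-8M/K}.$$
Given that one class is missed, $\Omega$ is uniform in its complement, so another class is less likely to be missed. Hence $\mathbb EX^2\le\mathbb EX+(\mathbb EX)^2$ and $\mathbb P(X>0)\ge\mathbb EX/(1+\mathbb EX)$.

Exactness with probability $1-\delta$ therefore forces $Ke^{-8M/K}\le2\delta$. In every case, then,
$$M\ge\min\Big\{\frac N4,\ \frac K8\log\frac K{2\delta}\Big\}.\tag{16}$$
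This proves the theorem when $N\le K^{10}$, since then $\rho\log N\le10K\log K$.

**The second signal.** Let $N>K^{10}$. Take $f_k=k/\rho$ and $z_k=e^{i\pi k(k+\rho)/\rho}$ for $k\le\rho$. Place the other frequencies at unused multiples of $1/(\rho K)$. The sequence $(z_k)_{k\le\rho}$ has zero cyclic autocorrelation at all nonzero shifts. So the numbers
$$\omega_j=\rho^{-1/2}\sum_{k\le\rho}z_ke^{i2\pi jk/\rho}$$
are unimodular, and they depend only on $j$ modulo $\rho$.

Suppose that $M\le\frac\rho{16}\log N$, and put $N'=\lfloor N/\rho\rfloor$. Let $j_1,\dots,j_M$ be independent and uniform in $\{0,\dots,\rho N'-1\}$. They can be coupled with $\Omega$ so that they enumerate it, except with probability $M(M+\rho)/N$. When they do and ANM is exact, the first coordinate $q(f)=\sum_mv_me^{-i2\pi j_mf}$ of a certificate satisfies
$$|q|\le1,\qquad\|v\|\le1,\qquad\sum_mv_m\overline{\omega_{j_m}}=\sqrt\rho.\tag{17}$$
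The second relation follows from Parseval's identity, and the third from $\sum_{k\le\rho}\overline{z_k}\,q(k/\rho)=\rho$.

Let $t$ run over the integers in $(N'/8,N'/4)$, of which there are at least $N/(10\rho)$. Put
$$U_{m,t}=\omega_{j_m}e^{-i2\pi j_mt/(\rho N')},\qquad\Pi_t=\prod_m\Big(1+\frac4{\sqrt\rho}\operatorname{Re}U_{m,t}\Big)\ge0.$$
Let $t\ne t'$, and let $l,l'\in\{-2,\dots,2\}$ be not both zero. Then $0<|lt+l't'|<N'$. Conditioning on $j_m$ modulo $\rho$ gives $\mathbb E\,U_{m,t}^lU_{m,t'}^{l'}=0$.

It follows that the random vectors $\Pi_t\cdot(1,U_{1,t},\dots,U_{M,t})$ are pairwise uncorrelated. Each has mean $(1,2/\sqrt\rho,\dots,2/\sqrt\rho)$ and mean squared norm
$$(M+1)(1+8/\rho)^M\le(M+1)\sqrt N.$$
By Chebyshev's inequality, their average is at distance less than $\frac12$ from this mean, except with probability $40\rho(M+1)/\sqrt N$.

When the distance is less than $\frac12$, the average of $\Pi_t$ is less than $\frac32$. But (17) would make the average of
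$$\Pi_t\,q\Big(\frac t{\rho N'}\Big)=\sum_mv_m\overline{\omega_{j_m}}\,\Pi_tU_{m,t}$$
larger than $2-\frac12$ in modulus, which contradicts $|q|\le1$. So ANM is exact with probability at most
$$\frac{40\rho(M+1)}{\sqrt N}+\frac{M(M+\rho)}N\le5N^{-0.3}\log N+N^{-0.8}\log^2N<\frac12,$$
where we used $\rho\le N^{0.1}$ and $N>2^{40}$.

The second signal therefore requires $M>\frac\rho{16}\log N$. Choosing the signal with the larger of this bound and (16) proves the theorem. ∎

### D. Proof of Theorem 4

Appending zero columns changes neither the atomic norm nor the optimal decompositions, so we take $L=1$. Suppose that the theorem is false. Then there are $N\to\infty$ and positive $\epsilon_N\to0$ along which ANM is exact for every signal with separation at least $(2+\epsilon_N)/N$. Consider
$$\mathcal X=\{\pm(\tfrac78+k):k=0,1,2,\dots\},\qquad\mathcal X_s=\mathcal X\cap[s,2s],$$
where $s$ is large and fixed. Distinct points of $\mathcal X$ are at distance at least $1$.

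**Step 1: passage to the real line.** Use the frequencies $f_\gamma=(2+\epsilon_N)\gamma/N$ for $\gamma\in\mathcal X$ with $|\gamma|\le\sqrt N$. Give them the phases $\pm e^{-i\pi(N-1)f_\gamma}$, with the plus sign exactly on $\mathcal X_s$. Let $Q$ be a certificate, and put
$$p_N(t)=\tfrac12+\tfrac12\operatorname{Re}\big(e^{i\pi(N-1)f}Q(f)\big),\qquad f=(2+\epsilon_N)t/N.$$
This function takes values in $[0,1]$ and has spectrum within distance $1+\epsilon_N/2$ of the origin. Its entire extension is thus bounded by $e^{\pi(2+\epsilon_N)|\operatorname{Im}t|}$. By Montel's theorem, a subsequence converges to an entire function $p$ with
$$|p(t)|\le e^{2\pi|\operatorname{Im}t|},\qquad0\le p\le1\text{ on }\mathbb R,\qquad p=1\text{ on }\mathcal X_s,\qquad p=0\text{ on }\mathcal X\setminus\mathcal X_s.$$
In particular, $p'=0$ on $\mathcal X$.

**Step 2: the form of $p$.** By the reflection formula,
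$$F(t):=\Gamma(\tfrac78+t)^2\,\Gamma(\tfrac78-t)^2=\frac{\pi^2u(t)}{\sin^2\pi(t-\frac78)},\qquad u(t)=\frac{\Gamma(t+\frac78)^2}{\Gamma(t+\frac18)^2}.$$
The function $F$ is even and has double poles exactly on $\mathcal X$. Stirling's formula gives $u(t)\sim t^{3/2}$ as $t\to\infty$ in $\operatorname{Re}t\ge0$, and $u'(t)\sim\frac32t^{1/2}$ as $t\to+\infty$.

Let $G=pF$. Its poles lie in $\mathcal X_s$, where its principal parts are those of $F$. On the circles $|t|=k+\frac38$, $k\in\mathbb N$, the quantity $|\sin\pi(t-\frac78)|$ is at least a constant times $e^{\pi|\operatorname{Im}t|}$. Since $F$ is even, $G=O(|t|^{3/2})$ on these circles. Cauchy's estimates now show that
$$G(t)=\sum_{\gamma\in\mathcal X_s}\Big[\frac{u(\gamma)}{(t-\gamma)^2}+\frac{u'(\gamma)}{t-\gamma}\Big]+\beta_0+\beta_1t$$
for some constants $\beta_0,\beta_1$. As $G\ge0$ on the real line, $\beta_1=0$.

**Step 3: a contradiction.** There are constants $c_1,C_1>0$, independent of large $s$, such that
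$$G'(0)=\sum_{\gamma\in\mathcal X_s}\Big[\frac{2u(\gamma)}{\gamma^3}-\frac{u'(\gamma)}{\gamma^2}\Big]=\Big(\frac12+o(1)\Big)\sum_{\gamma\in\mathcal X_s}\gamma^{-3/2}\ge c_1s^{-1/2}$$
and, for all $t\le0$,
$$|G''(t)|\le\sum_{\gamma\in\mathcal X_s}\Big[\frac{6u(\gamma)}{\gamma^4}+\frac{2|u'(\gamma)|}{\gamma^3}\Big]\le C_1s^{-3/2}.$$
Also $G(0)\le\Gamma(\frac78)^4$. Taylor's formula gives
$$G\Big(-\frac{c_1s}{C_1}\Big)\le\Gamma(\tfrac78)^4-\frac{c_1^2}{2C_1}\sqrt s.$$
The right side is negative for large $s$, which contradicts $G\ge0$. ∎

## V. Conclusion

ANM is exact for arbitrary phases at separation $2.3/N$, with probability at least $1-\delta$, from $O(K\log(2K/\delta)+\|\Phi\|^2\log N)$ random samples per measurement vector. This order cannot be improved in the range covered by Theorem 3. The best asymptotic separation constant lies in $(2,2.3]$. Its exact value remains open, as does the extension of (4) to noisy data.
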